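\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\ul}{\underline}
\newcommand{\head}[1]{\vspace*{3ex}\noindent{\bf #1}\par\nopagebreak\vspace*{1ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large Orthogonal roots in lattices with long shadows}
\vspace*{3ex}

\head{Introduction.}

Let $L\subset\R^n$ be an integral unimodular lattice. A vector $w\in L$ is
\ul{characteristic} if $(v,w)\equiv|v|^2\bmod2$ for every $v\in L$. The least
norm $|w|^2$ of such a vector has the form $n-8k$, and we call $k$ the
\ul{defect} of~$L$. Elkies showed that $k\geq0$, with equality only for
$\Z^n$ \cite{E1}, and that exactly fourteen lattices without vectors of norm~1
have defect~1 \cite{E2}. The two largest are the shorter Leech lattice
$O_{23}$ and a lattice $L_{22}$ with root system $A_1^{22}$. He asked whether
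the rank is bounded for each~$k$, and posed the same question for self-dual
codes. Gaulter gave bounds for $k=2,3$ \cite{G1}, and later lowered the first
to~89 \cite{G2}. For $k=2$, Nebe and Venkov \cite{NV} obtained $n\leq46$ when
$L$ has no roots (vectors of norm~2), and Bachoc and Gaborit \cite{BG} studied
the codes of minimal weight~6.

We extend to every~$k$, with best possible constants, the part of Elkies's
classification that concerns orthogonal roots. We prove that a unimodular
lattice of defect~$k$ without vectors of norm~1 has at most $22k$ mutually
orthogonal roots, whatever its rank, and that only $L_{22}^k$ has that many
(Theorem~2). The main step is the inequality $2r-n\leq20k+2$ for an
indecomposable lattice with $r$ orthogonal roots. This is attained for
every~$k$, and we find all the cases of equality (Theorems 1 and~1A). We also
obtain the sharp rank bound $n\leq22k$ for a class of lattices whose roots span
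$\R^n$ (Theorem~3). Theorem~2 uses a bound on the singularities of theta
divisors from the recent preprint \cite{KMPS}; the other results do not. We do
not determine the largest rank of an arbitrary lattice of defect~$k$ without
vectors of norm~1.

\head{Orthogonal roots in unimodular lattices}

The \ul{shadow} of an integral lattice $M$ is the set $M'$ of
$v\in M\otimes\R$ with $(v,x)\equiv|x|^2/2\bmod1$ for all $x\in M$. It is a
coset of the dual lattice~$M^*$. For unimodular $L$ it consists of the halves
of the characteristic vectors, so its least norm is $(n-8k)/4$. The defect is
additive in orthogonal sums.

Let $F=\Z/2\Z$ and let $X$ be a finite set. We identify words of $F^X$ with
subsets of~$X$, so that $|x|$ is the weight of~$x$ and $X$ is the all-ones
word. The shadow of a self-orthogonal code $Q\subset F^X$ is
\[
Q'=\{x\in F^X:(x,c)\equiv|c|/2\bmod2\ \text{ for all }c\in Q\},
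\]
a coset of $Q^\perp$. Put
\[
b(x)=\sum_{i\in X}(-1)^{x_i}=|X|-2|x|,\qquad
\beta_Q(x)=\max_{c\in Q}b(x+c).
\]
If $\alpha_i$ $(i\in X)$ are orthogonal roots, Construction~A
\cite[Ch.7]{SPLAG} gives the integral lattice
\[
L_Q=\Bigl\{\tfrac12\sum a_i\alpha_i: a\in\Z^X,\ a\bmod2\in Q\Bigr\}.
\]
Its dual and its shadow arise in the same way from $Q^\perp$ and~$Q'$. The
coset of $L_Q$ arising from $x+Q$ has least norm $(|X|-\beta_Q(x))/4$. If $C$
is self-dual then $L_C$ is unimodular, and we call its defect $k$ the defect
of~$C$. Thus $b\equiv0\bmod8$ on $C'$, and the maximum of $b$ on $C'$ is~$8k$.
A code is \ul{indecomposable} if it is not a direct sum of codes on two
nonempty complementary sets of coordinates.

By \cite{E2}, the only self-dual code of length 22 and defect~1 without words
of weight~2 is the shorter Golay code $g_{22}$, and $L_{g_{22}}=L_{22}$. Given
self-dual codes $C_1,C_2$, each with a distinguished coordinate, set
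\[
C_1*C_2=\{(c_1,c_2):(c_1,\epsilon)\in C_1\text{ and }(c_2,\epsilon)\in C_2
\text{ for some }\epsilon\in F\}.
\]
This is a self-dual code of length $n_1+n_2-2$. It is the 2-sum of matroid
theory, and is indecomposable if $C_1$ and $C_2$ are \cite[\S7.1]{Ox}. A
\ul{Golay tree} with $k$ pieces is a code built from $k$ copies of $g_{22}$ by
$k-1$ operations~$*$, with any choices of coordinates. Its length is $20k+2$.

\medskip
{\bf Theorem 1.} {\sl Let $L\not\cong\Z$ be an indecomposable unimodular
lattice of rank~$n$ and defect~$k$, and let $r$ be the largest number of
mutually orthogonal roots of~$L$. Then:

i) $2r-n\leq20k+2$.

ii) Equality holds if and only if $L\cong L_C$ for a Golay tree $C$ with $k$
pieces. Every Golay tree with $k$ pieces gives such a lattice.

iii) If $r<n$ then $2r-n\leq20k-2$.}
\medskip

We shall cut $L$ into the part spanned by the $r$ roots and its orthogonal
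complement. A short shadow vector of one part need not fit with a short shadow
vector of the other, so we bound both parts on average over the glue. For the
first part we use the following result, proved in the next section.

\medskip
{\bf Proposition.} {\sl Let $Q\subset F^X$ be an indecomposable
self-orthogonal code of dimension~$p$.

i) If $Q$ is self-dual, or comes from a self-dual code by writing each
coordinate an odd number of times, then $\beta_Q\geq4\lceil(p-1)/5\rceil$
everywhere on~$Q'$.

ii) If $Q$ is not self-dual, then the mean of $\beta_Q$ on $Q'$ is at least
$4p/5$.

iii) If equality holds in (ii) and $|X|=2p+1$, then the values of $\beta_Q$ on
the two cosets of $Q$ in $Q'$ differ by~$2$.}
\medskip

For the second part we apply the argument of \cite{E1} to a product of theta
series.

\medskip
{\bf Lemma 1.} {\sl Let $M$ be an integral lattice of rank $m>0$ with
$2M^*\subset M$ and with no vectors of norm $1$ or~$2$. For each coset
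$\gamma$ of $M$ in $M'$, let $\mu(\gamma)$ be its least norm. Then the mean of
$\mu(\gamma)$ is less than $m/4$.}
\medskip

{\sl Proof}\/: The number of cosets is $h=|M^*/M|$. For $t$ in the upper
half-plane let $\theta_\gamma(t)=\sum_{v\in\gamma}e^{\pi i|v|^2t}$. The norms
in $\gamma$ are congruent mod~2, so $|\theta_\gamma(t+1)|=|\theta_\gamma(t)|$.
Poisson summation gives
\[
\theta_\gamma(-1/t)=(t/i)^{m/2}h^{-1/2}g_\gamma(t),\qquad
g_\gamma(t)=\sum_{y\in M^*}e^{2\pi i(y,\gamma)}e^{\pi i|y|^2t}.
\]
Since $2M^*\subset M$, inner products in $M^*$ lie in $\frac12\Z$. Hence
$y\mapsto e^{2\pi i|y|^2}$ is a character of $M^*/M$, and equals
$e^{2\pi i(y,u)}$ for some $u\in M^*$. So $g_\gamma(t+2)=g_{\gamma+u}(t)$, and
$G=\prod_\gamma g_\gamma$ has period~2.

Let $\theta_2(t)=\sum_{j\in\Z}e^{\pi i(j+1/2)^2t}$ and
$\theta_4(t)=\sum_{j\in\Z}(-1)^je^{\pi ij^2t}$. These have no zeros, and
$\theta_2(-1/t)=(t/i)^{1/2}\theta_4(t)$. The holomorphic function
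$H=\theta_2^{-mh}\prod_\gamma\theta_\gamma$ therefore satisfies
\[
|H(t+1)|=|H(t)|,\qquad H(-1/t)=h^{-h/2}\,G(t)/\theta_4(t)^{mh}.
\]
Thus $|H|$ is invariant under $\Gamma_0(2)$, and has a finite nonzero limit at
the cusp~0. Suppose that $\sum_\gamma\mu(\gamma)\geq mh/4$. Then $|H|$ is also
bounded at the other cusp~$\infty$, so $H$ is constant by the maximum
principle. Hence
\[
G=\theta_4^{mh}=1-2mh\,e^{\pi it}+\cdots.
\]
But $M^*$ has no vector $y$ of norm $1/2$, since $2y$ would be a root of~$M$.
So the coefficient of $e^{\pi it}$ in $G$ is
$\sum_{|y|^2=1}\sum_\gamma e^{2\pi i(y,\gamma)}$. Each inner sum vanishes
because $y\notin M$. This is a contradiction.~~$\Box$

\medskip
{\sl Proof of Theorem 1}\/: Fix $r$ orthogonal roots, spanning a subspace~$V$.
Then $L\cap V=L_Q$ for a self-orthogonal code $Q$ of length~$r$.

If $r=n$ then $Q$ is self-dual and indecomposable, and $n>2$. Conversely, if
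$C$ is an indecomposable self-dual code of length $>2$, then $L_C$ is
indecomposable: it has no vectors of norm~1, so in any orthogonal decomposition
each $\alpha_i$ lies in one summand, and this splits~$C$. Thus the case $r=n$
is Theorem~1A below, and it remains to prove~(iii).

Let $r<n$ and $M=L\cap V^\perp$. This lattice has no vectors of norm~1, and no
roots because $r$ is maximal. Since $L$ is unimodular, the two projections
identify $L/(L_Q\oplus M)$ with $L_Q^*/L_Q=Q^\perp/Q$ and with $M^*/M$. Hence
$2M^*\subset M$, and
\begin{equation}
r-2\dim Q=\dim_F M^*/M\leq n-r.\label{glue}
\end{equation}
The shadow of $L$ is a coset of $L$ contained in $L_Q'\times M'$. It is
therefore a union of products of a coset of $L_Q$ in $L_Q'$ with a coset of
$M$ in~$M'$, and each coset of either kind occurs exactly once. Each product
has least norm at least $(n-8k)/4$. Averaging over the products and using
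Lemma~1, we get
\[
n-8k<(r-\bar\beta)+(n-r),
\]
where $\bar\beta$ is the mean of $\beta_Q$ on~$Q'$.

No indecomposable summand of $Q$ is self-dual, for it would give a unimodular
sublattice of smaller rank, and this would split~$L$. Both $\bar\beta$ and the
dimension are additive in direct sums, so the Proposition gives
$8k>\bar\beta\geq\frac45\dim Q$. Hence $\dim Q\leq10k-1$, and (iii) follows
from~(\ref{glue}).~~$\Box$

\medskip
We now remove $n$ from the inequality.

\medskip
{\bf Theorem 2.} {\sl Let $L$ be a unimodular lattice of defect~$k$ with no
vectors of norm~$1$. Then:

i) $L$ has at most $22k$ mutually orthogonal roots.

ii) It has $22k$ of them if and only if $L\cong L_{22}^k$.}
\medskip

We use the multiplicity bound for irreducible theta divisors of Kr\"amer,
Meng, Popa and Schreieder \cite{KMPS}, in the following form: {\sl on an
indecomposable principally polarized complex abelian variety of dimension~$g$,
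every point of the theta divisor has multiplicity at most $(g+1)/2$.}

\medskip
{\sl Proof}\/: Each root lies in one indecomposable summand of~$L$, so we may
assume that $L$ is indecomposable. The quoted bound and the valence formula
give
\begin{equation}
n\leq24k+1,\label{24}
\end{equation}
by the following standard argument. Fix a characteristic vector $w$ and let
\[
\Theta(t,z)=\sum_{v\in L'}e^{\pi i|v|^2t+2\pi i(v,z+w/2)}
\qquad(z\in L\otimes\C).
\]
For fixed $t$, its zeros form a theta divisor on the principally polarized
variety $A_t=(L\otimes\C)/(L+tL)$. If $t$ is not quadratic then
${\rm End}(A_t)={\rm End}(L)$, and the Rosati involution is the adjoint. A
polarized splitting of $A_t$ would then split~$L$. So $A_t$ is indecomposable,
and the least degree $d$ in the Taylor series of $\Theta$ at $z=0$ is at most
$(n+1)/2$.

Let $f(t)$ be a coefficient of degree~$d$ that is not identically zero. Up to
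constant eighth roots of unity, $\Theta(t+1,z)$ equals $\Theta(t,z)$ and
$\Theta(-1/t,z/t)$ equals $(t/i)^{n/2}e^{\pi i(z,z)/t}\Theta(t,z)$. So $f^8$ is
a modular form of weight $4n+8d$ for ${\rm SL}_2(\Z)$. It vanishes at $\infty$
to order at least $n-8k$. Hence $12(n-8k)\leq4n+8d\leq8n+4$, which
is~(\ref{24}).

If $r<n$, then (\ref{24}) and Theorem~1(iii) give $2r\leq44k-1$, so $r<22k$.
If $r=n$ then $r\leq20k+2\leq22k$, since $k\geq1$. Equality then holds exactly
when $k=1$ and $L\cong L_{22}$.~~$\Box$

\medskip
The bound $22k$ also holds for the rank of many lattices that have no
orthogonal frame of roots.

\medskip
{\bf Theorem 3.} {\sl Let $L$ be a unimodular lattice of rank~$n$ and
defect~$k$ with no vectors of norm~$1$. Suppose that its roots span $\R^n$, and
that its root system has no component $A_{4j-1}$ or $D_{2j+1}$ $(j\geq1)$. Then
$n\leq22k$, with equality if and only if $L\cong L_{22}^k$.}
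\medskip

{\sl Proof}\/: Each of $D_{2j},E_7,E_8$ has an orthogonal frame of roots, and
$E_6\supset A_2^3$. So $L$ has a sublattice $R$ of finite index that is a sum
of lattices $A_{2j}$ and lattices $A_{2m_i-1}$ with $m_i$ odd. In $A_{2m_i-1}$
choose $m_i$ orthogonal roots, and let $u_i$ be half their sum. The $u_i$ form
a basis over $F$ of the 2-primary part of $R^*/R$, and $|u_i|^2=m_i/2$. In this
basis the 2-primary part of $L/R$ is a self-dual code~$C$. Let $x\mapsto\tilde
x$ write the $i$th coordinate $m_i$ times, and put $Q=\tilde C$ and
$\rho=\sum m_i$.

Since $c\mapsto|\tilde c|/2\bmod2$ is linear on~$C$, there is a word $x$ with
$\tilde x\in Q'$. For any such $x$, the vector $v=\sum_{i\in x}u_i$ lies
in~$L'$. Indeed the shadow condition holds on $R$ and on the 2-primary part of
$L/R$ by construction. If $y\in L$ has odd order mod~$R$, then $|y|^2$ is even
and $(v,y)\in\Z$, so it holds there too. As $4|v|^2=\rho-b(\tilde x)$, letting
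$x$ run over its coset of $C$ gives
\begin{equation}
8k\geq n-\rho+\beta_Q(\tilde x).\label{three}
\end{equation}

Each $A_{2j}$ contributes its whole rank to the right side of~(\ref{three}).
Consider an indecomposable summand of $C$, of dimension~$p$. Let
$e=\sum(m_i-1)$ over its coordinates, and let $\beta$ be its contribution to
$\beta_Q(\tilde x)$. It accounts for $2p+2e$ of the rank and contributes
$e+\beta$ to~(\ref{three}). So it suffices to prove
\[
11\beta+3e\geq8p,
\]
with equality only when $e=0$ and the summand is~$g_{22}$.

If $e=0$ then $p>1$, since $L$ has no vectors of norm~1, and the claim follows
from Theorem~1A. If $e\geq2$ and $p\geq2$, the Proposition gives
$11\beta+3e\geq44\lceil(p-1)/5\rceil+6>8p$. If $p=1$ and $e\geq4$ then $3e>8p$.
Finally, if $p=1$ and $e=2$, the two $m_i$ are 1 and~3. Then $\tilde x$ has
even weight on these four coordinates, so it is constant on them and
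$\beta=4$.~~$\Box$

\head{Ears in self-orthogonal codes}

A \ul{circuit} of a binary code is a nonzero word that contains no other
nonzero word. Every word is a disjoint union of circuits. We shall remove
circuits one at a time and gain something from each odd one. This is the ear
decomposition that Frank \cite{Fr} used to determine the covering radius of
the cycle code of a graph. We combine it with congruences mod 4 and mod~8 that
hold on the shadow.

\medskip
{\sl Proof of the Proposition}\/: If $p=0$ then $|X|=1$ and $\beta_Q$ takes the
values $\pm1$, so all is clear. Let $p\geq1$, so that no coordinate vanishes
identically on~$Q$.

We choose \ul{ears} $e_1,\ldots,e_p$ in succession. Put
$B_j=X\setminus(e_1\cup\cdots\cup e_j)$, and take $e_{j+1}$ to be a circuit of
the projection $Q|_{B_j}$. Each step lowers the dimension of the projection by
exactly~1, so the ears partition~$X$. The first ear is any circuit of~$Q$. For
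$0<j<p$ we obey two rules.

\smallskip
(a) If $B_j\notin Q^\perp$, take $|e_{j+1}|$ odd. This is possible because
$Q|_{B_j}$ has a word of odd weight.

(b) If $B_j\in Q^\perp$, take $e_{j+1}\notin Q$. This is possible because
otherwise $Q|_{B_j}\subset Q$, and $Q$ would split. Here $|e_{j+1}|$ is even.
\smallskip

\noindent
Both $B_1$ and $B_p=\emptyset$ lie in $Q^\perp$. Cut the list $e_2,\ldots,e_p$
at each $j$ for which $B_j\in Q^\perp$, and call the union of the ears in one
segment a \ul{block}. A block $T$ lies in $Q^\perp$. It consists of one even
ear followed by some number $t\equiv|T|\bmod2$ of odd ears. By rule~(b), $t>0$
if $T\in Q$. Summing over the blocks,
\begin{equation}
\sum_T(t+1)=p-1.\label{count}
\end{equation}

Let $x\in Q'$. Some word of $Q$ contains $e_j$ and misses all later ears. So,
working from $e_p$ back to~$e_1$, we find $y\in x+Q$ with $b(y|_{e_j})\geq0$
for every~$j$. For a block $T$ we then have
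\[
b(y|_T)\geq t,\qquad b(y|_T)\equiv|T|-2(x,T)\bmod4,
\]
the latter because $(y,T)=(x,T)$. Let $\phi_T(x)$ be whichever of $t$ and $t+2$
is congruent to $|T|-2(x,T)$ mod~4, and let $\phi=\sum_T\phi_T$. Since
$e_1\in Q$, we also have $b(y|_{e_1})\equiv0\bmod4$. Moreover $b$ is constant
mod~8 on $x+Q$, because $|x+c|-|x|=|c|-2|x\cap c|\equiv0\bmod4$. Therefore
\begin{equation}
\beta_Q\geq\phi,\qquad\phi\equiv b\bmod4,\qquad\beta_Q\equiv b\bmod8
\label{phi}
\end{equation}
on $Q'$.

If $T\in Q$, then $\phi_T$ is a constant multiple of~4 with $\phi_T\geq t>0$.
Hence
\begin{equation}
\phi_T\geq\max(4,t)\geq\tfrac45(t+1),\label{block}
\end{equation}
with equality throughout only for $t=4$. If $T\notin Q$, then $(x,T)$ takes its
two values equally often on~$Q'$, so $\phi_T$ has mean $t+1$. By (\ref{count}),
the mean $\bar\phi$ of $\phi$ satisfies
\begin{equation}
\bar\phi\geq\tfrac45(p-1),\quad\text{strictly if some block is not in }Q.
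\label{mean}
\end{equation}

In the situation of (i), every block is a word of $Q^\perp$ that is constant on
each set of repeated coordinates, so it lies in~$Q$. Thus $\phi$ is a constant
multiple of~4, and (i) follows.

For (ii) we must gain a further $4/5$. Define $\delta:Q'\to\{0,1\}$ by
$b-\phi\equiv4\delta\bmod8$. By (\ref{phi}), $\beta_Q\geq\phi+4\delta$. For
$u,v\in Q^\perp$ we have
\[
b(x+u+v)-b(x+u)-b(x+v)+b(x)\equiv4(u,v)\bmod8.
\]
The same second difference of $\phi_T=t+1\pm(-1)^{(x,T)}$ is $4(u,T)(v,T)$
mod~8. So the second difference of $\delta$ is
\begin{equation}
(u,v)+\sum_T(u,T)(v,T)\bmod2.\label{second}
\end{equation}
This is independent of~$x$, so $\delta$ is a polynomial of degree at most~2 on
the affine space~$Q'$. If $\delta$ is not identically zero, it equals 1 on at
least a quarter of~$Q'$. The mean of $\beta_Q$ is then at least
$\frac45(p-1)+1>\frac45p$.

Suppose that $\delta=0$, so that (\ref{second}) vanishes. Since
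$Q\neq Q^\perp$, the pairing is not identically zero on $Q^\perp$. So some
block is not in~$Q$, and (\ref{mean}) is strict. Taking $u$ to be a block in
(\ref{second}) shows that every block of even size lies in~$Q$. Hence adding
$X\in Q^\perp$ to $x$ exchanges the two values of each nonconstant $\phi_T$. It
also negates~$b$. Thus
\[
2\bar\phi=\phi(x)+\phi(x+X)\equiv b(x)+b(x+X)=0\bmod8.
\]
So $5\bar\phi/4$ is an integer greater than $p-1$, and (ii) follows.

Equality in (ii) forces $\delta=0$ and $\beta_Q=\phi$. The blocks outside $Q$
are then odd and disjoint, hence independent in $Q^\perp/Q$. If $|X|=2p+1$
there is exactly one of them, and this proves~(iii).~~$\Box$

\head{The longest indecomposable codes}

{\bf Theorem 1A.} {\sl Let $C$ be an indecomposable binary self-dual code of
length $n>2$ and defect~$k$. Then:

i) $n\leq20k+2$.

ii) Equality holds if and only if $C$ is a Golay tree.}
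\medskip

Part (i) is the inequality $8k\geq\frac45(\frac n2-1)$ of the Proposition. Call
$C$ \ul{tight} if equality holds. The rest of this section proves~(ii).

For $B\subset X$ let $P_B=C|_B$, and let $D_B$ be the code of words of $C$
contained in~$B$. These are dual codes in~$F^B$, with $D_B\subset P_B$ and
$B\in P_B$. Put
\[
\lambda(B)=\dim P_B-\dim D_B=|B|-2\dim D_B.
\]
Then $\lambda(B)=\lambda(X\setminus B)$. We call $C$ \ul{3-connected} if
$\lambda(B)\geq2$ whenever $2\leq|B|\leq n-2$.

Regard the elements of $B$ as vectors in the dual space of~$D_B$. Then $P_B$ is
the space of linear relations among them, and the words of $D_B$ are the sets
on which a linear form equals~1. Passing from $B$ to $B\setminus Y$ divides by
the span of~$Y$. We use the usual terms of matroid theory. Circuits of $B$ are
circuits of~$P_B$; those of sizes 1, 2 and~3 are loops, parallel pairs and
triangles. The closure of a subset consists of the elements of $B$ in its span.
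The components of $B$ are the coordinate sets of the indecomposable summands of
$P_B$, or equivalently of~$D_B$. If $Y\subset B$ and $\dim D_Y$ is at least the
rank of $Y$ in~$B$, then $Y$ is a union of components.

We need two classical facts about binary matroids.

\smallskip
(L) If a component $Y$ contains an odd circuit, then its odd circuits
span~$P_Y$. This follows, on adding a parity check coordinate, from Lehman's
theorem that the circuits through one element of a connected binary matroid
span its cycle space (\cite{Le}; see \cite[\S4.3]{Ox}).

(BC) A 3-connected binary matroid with at least four elements has a circuit
whose contraction is connected (Bixby and Cunningham \cite{BC}).
\smallskip

Let $C$ be tight. By (\ref{count}) and (\ref{block}), however the ears are
chosen subject to rules (a) and~(b), every block has exactly four odd ears. Say
that $B$ has \ul{type}~0 if, for some such choice, it is the set left after
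$e_1$ or after a complete block. Say that it has type $j$, for $1\leq j\leq4$,
if it is the set left when a block has been begun and $j$ of its odd ears
remain. Thus a set of type~0 lies in~$C$, and removing from it any circuit not
in $C$ leaves a set of type~4. A set of type $j\geq1$ has an odd circuit, and
removing any odd circuit leaves a set of type $j-1$.

By a \ul{doubled} $K_4$ we mean a set $Y$ of rank~3 consisting of six parallel
pairs, lying at six different nonzero points of~$F^3$. The pairs correspond to
the edges of the graph~$K_4$. The nonzero words of $D_Y$ are the four stars, of
weight~6, and the three quadrilaterals, of weight~8.

\medskip
{\bf Lemma 2.} {\sl Let $C$ be tight and $3$-connected. Every set $B$ of
type~$4$ is the disjoint union of a set of type~$0$ and a set $Y$, where either
$Y$ consists of four loops, or $B$ has no loops and $Y$ is a component of $B$
that is a doubled~$K_4$.}
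\medskip

{\sl Proof}\/: We first show that in sets of types 1, 2 and~3 every odd circuit
is a loop. Let $B$ have type~1, and let $Y$ be a component containing an odd
circuit. Every odd circuit $e\subset Y$ has $Y\setminus e\in D_Y$. By (L), $Y$
and $D_Y$ span~$P_Y$, so $\lambda(Y)\leq1$. As $Y$ misses $e_1$,
3-connectivity gives $|Y|=1$.

Now let $B$ have type $j\geq2$, and assume the claim for the types
$1,\ldots,j-1$. If $B$ has a loop, then removing it shows that all odd circuits
of $B$ are loops. So suppose that $B$ has no loops. For every odd circuit $e$
we can write
\begin{equation}
B=e\cup Z_e\cup W_e\quad\text{(disjointly)},\label{eZW}
\end{equation}
where $W_e$ has type~0 and $Z_e$ consists of $j-1$ loops of $B\setminus e$. A
word of $D_{B\setminus e}$ contains no loops, so $e\cup Z_e$ is the closure
of~$e$. Also $Z_e=B+e+W_e\in P_B$. For $j=2$ this makes $Z_e$ a loop of~$B$, a
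contradiction.

For $j=3$ it makes $Z_e=\{z,z'\}$ a parallel pair. As $|e|$ is odd, $z$ is the
sum of an even subset $A$ of~$e$, and $f=A\cup\{z\}$ is an odd circuit. The
parallel pair $Z_f$ contains $z'$ and lies in the closure of~$e$. So exactly
one element of $e$ is parallel to $z$ and~$z'$, and no other element of $e$
lies in a parallel pair. Let $Y$ be the component containing~$e$, and $N$ the
union of its parallel classes of size~3. We have shown that every odd circuit
in $Y$ meets $N$ exactly once. By (L), $Y\setminus N\in P_Y^\perp=D_Y$. So
$N\in P_Y$ and $|N|\equiv|Y|\bmod2$. But $|Y|$ is odd by (\ref{eZW}), since
$Y\cap W_e\in D_Y$. Hence $N$ contains an odd circuit, which must then be a
loop. This contradiction proves the claim.

A set of type~4 therefore has either no loops or exactly four, and in the
latter case we are done. Since $C$ has no words of weight~2, a parallel pair
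may be removed from a set of type~0 as the next ear. It follows that
\begin{equation}
\text{parallel classes in a set of type 0 have 1, 2 or 6 elements.}\label{par}
\end{equation}

Finally let $B$ have type~4 and no loops. For each odd circuit~$e$, the set
$Z_e\in P_B$ is a triangle. Applying (\ref{eZW}) to this triangle yields a
triangle inside~$e$, so $e$ is itself a triangle. Its closure $e\cup Z_e$ thus
consists of three parallel pairs. Call these pairs points, and the closure a
line. Let $Y$ be the component containing~$e$. By (L) it is a union of lines.
Since $W_e\in D_B$, some linear form equals 1 exactly off the line of~$e$. No
linear form equals 1 at all three points of a line, so any two lines meet.

Suppose that $Y$ is a single line. Then all weights in $D_Y$ are divisible
by~4, so every word of $C'$ restricts on $Y$ to a word of~$P_Y$. In the proof
of the Proposition we can therefore make $y$ vanish on~$Y$. The block
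containing $Y$ then contributes at least~6 to $b(y)$, contrary to tightness.

So $Y$ contains two lines, which span a plane. The elements of this plane off
one of the lines form a parallel class in the corresponding set~$W_e$. There
are at least four of them, hence six by~(\ref{par}). The plane is thus a
doubled~$K_4$. Its four lines have no common point and every line meets them
all, so every line lies in the plane. Hence $Y$ is a doubled~$K_4$. The
parallel class $Y\cap W_e$ can be removed as the next block, so $B\setminus Y$
has type~0.~~$\Box$

\medskip
{\bf Lemma 3.} {\sl The only tight $3$-connected code is $g_{22}$.}
\medskip

{\sl Proof}\/: By (BC) we may choose $e_1$ so that $B=X\setminus e_1$ has a
single component. We show that $\dim P_B\leq10$. This gives $n\leq22$, hence
$k=1$, $n=22$ and $C=g_{22}$.

All circuits of $B$ are even. For a circuit $e\notin C$ of~$B$, let $Y$ be the
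subset of $B\setminus e$ given by Lemma~2, and let $T=e\cup Y$. Then $T\in C$.
Its rank in $B$ is $|e|-1=|T|-5$ if $Y$ consists of loops, and $|e|+2=|T|-10$
otherwise. It suffices to find $e$ for which $\dim D_T$ is at least this rank,
for then $B=T$ and $\dim P_B$ is 5 or~10.

If $B$ has a parallel pair, take it as~$e$. The rank is then 1 or~4. In the
first case $T\in D_T$ suffices, and in the second $T$ and $D_Y$ span a subspace
of $D_T$ of dimension~4.

Suppose that $B$ has no parallel pairs. We can choose $e$ equal to its own
closure. For if $Y$ consists of loops, then $Y=T+e$ is a circuit of $B$ of
size~4 that is not in~$C$. It is closed because $B$ has no parallel pairs or
triangles, and we use it instead. So now $Y$ is a doubled~$K_4$.

Let $a$ be one of the six pairs of~$Y$. Besides~$e$, the set $e\cup a$ contains
two circuits of~$B$, namely $f=a\cup A$ and $f'=a\cup A'$, where $e=A\cup A'$
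is a partition into nonempty even sets. As $f+f'=e$, we may assume
$f\notin C$. We claim that
\begin{equation}
|A'|=2,\text{ and some word of $D_T$ meets $e$ exactly in $A'$.}\label{pair}
\end{equation}
The set $e\cup a$ is closed in~$B$, and $A'$ is a circuit of $B\setminus f$. So
$B\setminus f$ has no loops, and by Lemma~2 it has a component $Y_f$ that is a
doubled~$K_4$. This component contains all of $A'$ or none of it. The same
holds for $Y\setminus a$: after dividing further by the span of~$A'$, this set
becomes three collinear points with multiplicities $4,4,2$, which is connected.
So $Y_f\cap T$ is $\emptyset$, $A'$, $Y\setminus a$ or $T\setminus f$. On the
other hand $B\setminus T\in C$, so $Y_f\setminus T\in D_{Y_f}$. Hence
$Y_f\cap T$ is a union of 2, 3 or~6 parallel pairs. It is therefore not empty,
not a circuit, and not of size~10. Thus $Y_f=T\setminus f$. Its twelve elements
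are $Y\setminus a$ and the parallel pair~$A'$, and a word of $D_{Y_f}$
containing $A'$ proves~(\ref{pair}).

Write $A'_a$ for the pair $A'$ attached to~$a$. If $a_1,a_2,a_3$ form a star,
then their union lies in $D_Y\subset P_B$, so
\begin{equation}
A'_{a_1}+A'_{a_2}+A'_{a_3}\in\{\emptyset,e\}.\label{star}
\end{equation}
Suppose that all six sets $a\cup A'_a$ lie in~$C$. By orthogonality any two of
the $A'_a$ are equal or disjoint. They cannot be equal, as $D_Y$ has no word of
weight~4. But six disjoint pairs in $e$ contradict~(\ref{star}). So
$f'\notin C$ for some~$a$. Applying (\ref{pair}) to $f'$ gives $|A|=2$, so
$|e|=4$.

By (\ref{star}), the $A'_a$ and $e$ now span the even-weight code on~$e$. By
(\ref{pair}), and since $T\in D_T$, the projection of $D_T$ to $e$ has
dimension at least~3. Its kernel is~$D_Y$. So $\dim D_T\geq6=|e|+2$, as
required.~~$\Box$

\medskip
{\sl Proof of Theorem 1A(ii)}\/: Let $C=C_1*C_2$, where $C_1,C_2$ are
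indecomposable of length $>2$ and have defects $k_1,k_2$. Let $Q_i$ consist of
the words of $C_i$ that vanish at the distinguished coordinate, with that
coordinate deleted. Put $p_i=\dim Q_i$, so that $Q_i$ has length $2p_i+1$ and
$n/2-1=p_1+p_2$. The code $Q_i$ is indecomposable, since otherwise one of its
summands would be self-dual and would split~$C_i$.

The shadow $Q_i'$ is the projection of~$C_i'$. It consists of two cosets of
$Q_i$, exchanged by complementation. On them $b\equiv+1$ and $b\equiv-1\bmod8$
respectively; let $\beta_i^+$ and $\beta_i^-$ be the values of $\beta_{Q_i}$
there. The shadow $C'$ consists of the two cosets of $Q_1\oplus Q_2$ in
$Q_1'\times Q_2'$ on which $b\equiv0\bmod8$. Hence
\begin{equation}
8k_i=\max(\beta_i^+-1,\ \beta_i^-+1),\qquad
8k=\max(\beta_1^++\beta_2^-,\ \beta_1^-+\beta_2^+).\label{sum}
\end{equation}
In particular $k\leq k_1+k_2$. With part (i), this shows that $C$ is tight if
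$C_1$ and $C_2$ are. So every Golay tree is tight.

Conversely, suppose that $C=C_1*C_2$ is tight. By (\ref{sum}),
\[
\tfrac45(p_1+p_2)=8k\geq\tfrac12(\beta_1^++\beta_1^-)
+\tfrac12(\beta_2^++\beta_2^-),
\]
so both $Q_i$ give equality in part (ii) of the Proposition. By part (iii) and
the congruences mod~8, we have $\beta_i^\pm=\frac45p_i\pm1$. Thus
$8k_i=\frac45p_i$, and both $C_i$ are tight.

Now let $C$ be any tight code. If it is 3-connected, it is $g_{22}$ by Lemma~3.
Otherwise there is a partition $X=X_1\cup X_2$ with $|X_i|\geq2$ and
$\lambda(X_i)=1$. Adjoin a coordinate to~$X_i$, and let $C_i$ be spanned by
$D_{X_i}$ and the all-ones word. Then $C_i$ is self-dual, of length strictly
between 2 and~$n$, and $C=C_1*C_2$. Each $C_i$ is indecomposable, because a
summand avoiding the new coordinate would split~$C$. So both are tight, and by
induction on the length $C$ is a Golay tree.~~$\Box$

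\head{Can we do without roots?}

The lattices $O_{23}^k$ have rank $23k$, defect~$k$ and no roots. We expect
that $n\leq23k$ for every unimodular lattice of defect $k$ without vectors of
norm~1, but we have not proved this. The ears need a code, and for lattices
with few roots our methods give nothing beyond~(\ref{24}). Theorem~1 suggests
two sharper questions.

Does every indecomposable unimodular lattice of defect $k$ have rank at most
$20k+3$? This would imply the bound $23k$, with equality only for $O_{23}^k$.
The Golay trees show that 20 cannot be lowered.

Does every indecomposable unimodular lattice of defect $k$ have at most $20k+2$
mutually orthogonal roots? For $k\geq2$, Theorems 1 and~2 place the maximum
between $20k+2$ and $22k-1$.

\end{document}
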